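# A short proof of the uniform bounds on the Dunkl kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Langen proved that the Dunkl kernel with regular spectral parameter, and all its derivatives, satisfy Bessel-type decay estimates that are uniform up to the walls of the Weyl chambers. We prove these estimates at full strength from an energy identity on one ray and one integration by parts. The proof gives an explicit constant and allows both arguments of the kernel to be complex. The bounds on derivatives then follow from Cauchy's inequality.

## 1. Introduction

### Setting

Let $R$ be a reduced root system in a Euclidean space $(\mathfrak a,\langle\cdot,\cdot\rangle)$, normalized by $\langle\alpha,\alpha\rangle=2$. Let $W$ be the group generated by the reflections $s_\alpha x=x-\langle\alpha,x\rangle\alpha$. Fix positive roots $R_+$ with open chamber $\mathfrak a_+$, and let $\mathfrak a_{\rm reg}$ be the complement of the root hyperplanes. Extend $\langle\cdot,\cdot\rangle$ bilinearly to $\mathfrak a_{\mathbb C}$.

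Let $k:R\to\mathbb C$ be $W$-invariant. **Throughout, $\kappa_\alpha:=\operatorname{Re}k_\alpha\ge0$.** The Dunkl kernel $E_k$ is the entire function on $\mathfrak a_{\mathbb C}\times\mathfrak a_{\mathbb C}$ such that $f=E_k(\lambda,\cdot)$ satisfies $f(0)=1$ and
$$
\partial_\xi f(x)+\sum_{\alpha\in R_+}k_\alpha\langle\alpha,\xi\rangle\frac{f(x)-f(s_\alpha x)}{\langle\alpha,x\rangle}=\langle\lambda,\xi\rangle f(x)
\qquad(\xi\in\mathfrak a,\ x\in\mathfrak a_{\rm reg}).\tag{1}
$$
It satisfies $E_k(w\lambda,wz)=E_k(\lambda,z)$ for $w\in W$; see [Du], [Op] and [dJ, §2]. These are the only facts about $E_k$ used in our proof of the upper bounds.

For $\lambda,z\in\mathfrak a_{\mathbb C}$ put
$$
m(\lambda,z)=\max_{w\in W}\operatorname{Re}\langle w\lambda,z\rangle,\qquad
\delta(\lambda)=\min_{\alpha\in R}|\langle\alpha,\lambda\rangle|,\qquad
P(z)=\prod_{\alpha\in R_+}\bigl(1+|\langle\alpha,z\rangle|\bigr)^{-\kappa_\alpha}.
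$$
In the notation of [La], $P=|\Omega_k^{-1/2}|$.

### Known results

De Jeu [dJ, §3] proved that $|E_k(\lambda,z)|\le|W|^{1/2}e^{m(\lambda,z)}$. Decay on cones inside a chamber was obtained by Rösler and de Jeu [RdJ] and by Amri and Gasmi [AG]. Clerc [Cl] proved bounds up to the walls for spherical functions of Cartan motion groups. Sharp bounds for real arguments are known for $A_2$ [GS] and for dihedral groups [AT].

The general case is the main theorem of Langen [La, Theorem 2.2]: for $\lambda\in\mathfrak a_{\rm reg}$,
$$
|E_k(i\lambda,x)|\le C_{R,k,\lambda}\,P(x)\qquad(x\in\mathfrak a).\tag{L1}
$$
By further arguments he extends this to all $\lambda\in\mathfrak a+i\mathfrak a_{\rm reg}$ and all polynomials $p$ [La, Theorems 2.4 and 2.5]:
$$
|p(\partial_x)E_k(\lambda,x)|\le C_{R,k,\lambda,p}\,e^{m(\lambda,x)}P(x)\qquad(x\in\mathfrak a).\tag{L2}
$$
For $k\ge0$ and $\lambda\in\mathfrak a_+$ he also obtains [La, Corollary 2.3]
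$$
|E_k(\lambda,x)|\le C_{R,k,\lambda}\,e^{\langle\lambda,x\rangle}P(x)\qquad(x\in\overline{\mathfrak a_+}).\tag{L3}
$$

The only other proof of (L1) for general root systems that we know is due to Chang, Li, Wen and Wu [CLWW, Proposition 1.2]. They treat $k\ge0$ and derivatives of order at most one. They show in addition that the constant is $O\bigl(\prod_{\alpha\in R_+}|\langle\alpha,\lambda\rangle|^{-k_\alpha}\bigr)$ for regular $\lambda$ in a compact annulus. Both proofs combine an induction over sectors of the chamber with transformations of matrix differential equations.

### What is new

Our main contribution is a short, direct proof of (L1)–(L3). It yields the following stronger statements.

**Theorem 1.** *Let $K=1+\sum_{\alpha\in R_+}|k_\alpha|$. For all $\lambda,z\in\mathfrak a_{\mathbb C}$,*
$$
|E_k(\lambda,z)|\le |W|^{1/2}(3e^5K)^K\;e^{m(\lambda,z)}\prod_{\alpha\in R_+}\bigl(1+\delta(\lambda)\,|\langle\alpha,z\rangle|\bigr)^{-\kappa_\alpha}.
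$$

**Corollary 2.** *Let $\lambda\in\mathfrak a_{\mathbb C}$ with $\delta(\lambda)>0$, and let $p$ be a polynomial. Then*
$$
|p(\partial_z)E_k(\lambda,z)|\le C_{R,k,\lambda,p}\;e^{m(\lambda,z)}P(z)\qquad(z\in\mathfrak a_{\mathbb C}).
$$
*In particular, (L1), (L2) and (L3) hold.*

Compared with [La], the spatial variable may be complex, only $\lambda$ rather than $\operatorname{Im}\lambda$ has to be regular, and (L3) holds for complex $k$. We do not reprove the refined dependence on $\lambda$ in [CLWW], which is not part of Langen's theorem.

As a by-product, Section 4 shows that $P$ is the optimal $W$-invariant majorant in (L1) when $k\ge0$.

## 2. Proof of Theorem 1

Fix $\lambda,z\in\mathfrak a_{\mathbb C}$. Sums and products over $\alpha$ run over $R_+$. Put
$$
m=m(\lambda,z),\qquad d_w=\langle w\lambda,z\rangle-m,\qquad g_\alpha=\delta(\lambda)\,|\langle\alpha,z\rangle|.
$$
Since $d_w-d_{s_\alpha w}=\langle w^{-1}\alpha,\lambda\rangle\langle\alpha,z\rangle$, we have
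$$
\operatorname{Re}d_w\le0,\qquad |d_w-d_{s_\alpha w}|\ge g_\alpha.\tag{2}
$$
We give $\mathbb C^W$ the standard Hermitian product $(\cdot,\cdot)$, and use the operator norm for matrices.

### Step 1. The energy identity

If $z\in\mathfrak a_{\rm reg}$ and $t>0$, then (1) with $\xi=z$ and $x=tz$ reads
$$
\frac{d}{dt}E_k(\lambda,tz)=\langle\lambda,z\rangle E_k(\lambda,tz)-\frac1t\sum_\alpha k_\alpha\bigl(E_k(\lambda,tz)-E_k(s_\alpha\lambda,tz)\bigr).
$$
Both sides are entire in $z$, so this holds for every $z\in\mathfrak a_{\mathbb C}$. Hence the vector
$$
u(t)=\bigl(e^{-tm}E_k(w\lambda,tz)\bigr)_{w\in W}
$$
satisfies
$$
u'=Du-\frac1tLu,\qquad D=\operatorname{diag}(d_w),\qquad L=\sum_\alpha k_\alpha(I-S_\alpha),\tag{3}
$$
where $(S_\alpha u)_w=u_{s_\alpha w}$. Each $S_\alpha$ is a symmetric permutation matrix, so $\|L\|\le2K$ and $L+L^*=2\sum_\alpha\kappa_\alpha(I-S_\alpha)$.

The function $u$ is smooth on $[0,\infty)$, and $u(0)=(1,\dots,1)$. It never vanishes, because a solution of the linear system (3) that vanishes at one point vanishes on all of $(0,\infty)$. For a constant matrix $X$ we may therefore define
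$$
[X](t)=\frac{(Xu(t),u(t))}{\|u(t)\|^2},\qquad\text{so that}\quad |[X]|\le\|X\|.
$$
Put $q=-[D+D^*]$. By (2), $q\ge0$. (In the case (L1), $m=0$ and $q\equiv0$.) From (3),
$$
\frac d{dt}\log\|u\|^2=-q-\frac2t\sum_\alpha\kappa_\alpha\bigl(1-[S_\alpha]\bigr).\tag{4}
$$
Since $[S_\alpha]$ is real and at most $1$, **each root contributes a nonpositive term to (4).**

### Step 2. One integration by parts

**Lemma.** *If $g_\alpha>0$ and $0<\tau\le T$, then*
$$
\left|\int_\tau^T[S_\alpha]\,\frac{dt}t\right|\le\frac1{g_\alpha\tau}\left(10K+\int_\tau^Tq\,dt\right).
$$

*Proof.* For complex numbers $a,c$ we have $|\bar a+c|^2=|a-c|^2+4\operatorname{Re}a\operatorname{Re}c$. So (2) gives $|\bar d_w+d_{s_\alpha w}|\ge g_\alpha$. Let $B$ be the matrix whose only nonzero entries are
$$
B_{w,s_\alpha w}=\frac1{\bar d_w+d_{s_\alpha w}}\qquad(w\in W).
$$
Then $BD+D^*B=S_\alpha$. Also $\|B\|\le1/g_\alpha$, because $B$ is a diagonal matrix with entries of modulus at most $1/g_\alpha$, times $S_\alpha$.

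Let $b=[B]$. The quotient rule and (3) give
$$
b'=[S_\alpha]+qb+\frac rt,\qquad\text{where}\quad r=b\,[L+L^*]-[BL+L^*B].
$$
Here $|b|\le1/g_\alpha$ and $|r|\le4\|B\|\|L\|\le8K/g_\alpha$. Divide by $t$ and integrate by parts:
$$
\int_\tau^T[S_\alpha]\,\frac{dt}t=\frac{b(T)}T-\frac{b(\tau)}\tau+\int_\tau^T\frac{b-r}{t^2}\,dt-\int_\tau^T\frac{qb}t\,dt .
$$
The modulus of the right side is at most
$$
\frac1{g_\alpha}\left(\frac1T+\frac1\tau+(1+8K)\Bigl(\frac1\tau-\frac1T\Bigr)+\frac1\tau\int_\tau^Tq\,dt\right)
\le\frac1{g_\alpha\tau}\left(2+8K+\int_\tau^Tq\,dt\right).
$$
Since $K\ge1$, the lemma follows. ∎

### Step 3. Integrating the energy identity

Put $Q=\int_0^1q\,dt\ge0$ and $\tau_\alpha=\min(1,2K/g_\alpha)$, with $\tau_\alpha=1$ if $g_\alpha=0$. Then
$$
\int_{\tau_\alpha}^1[S_\alpha]\,\frac{dt}t\le\frac{10K+Q}{2K}.
$$
This is the lemma if $\tau_\alpha<1$, and it is trivial if $\tau_\alpha=1$.

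In (4), discard the term of the root $\alpha$ for $t<\tau_\alpha$, and integrate over $(0,1]$. Since $\|u(0)\|^2=|W|$ and $\sum_\alpha\kappa_\alpha\le K$,
$$
\begin{aligned}
\log\frac{\|u(1)\|^2}{|W|}
&\le-Q-2\sum_\alpha\kappa_\alpha\int_{\tau_\alpha}^1\bigl(1-[S_\alpha]\bigr)\frac{dt}t\\
&\le-Q+2\sum_\alpha\kappa_\alpha\log\tau_\alpha+10K+Q.
\end{aligned}
$$
The two terms $Q$ cancel, and so
$$
e^{-m}|E_k(\lambda,z)|\le\|u(1)\|\le|W|^{1/2}e^{5K}\prod_\alpha\tau_\alpha^{\kappa_\alpha}.
$$
Finally, $\tau_\alpha(1+g_\alpha)\le1+2K\le3K$, so $\prod_\alpha\tau_\alpha^{\kappa_\alpha}\le(3K)^K\prod_\alpha(1+g_\alpha)^{-\kappa_\alpha}$. This proves Theorem 1. ∎

## 3. Proof of Corollary 2

Let $|\cdot|$ be the Hermitian norm on $\mathfrak a_{\mathbb C}$, and write $\delta=\delta(\lambda)>0$. By Cauchy's inequalities,
$$
|p(\partial_z)E_k(\lambda,z)|\le C_p\sup_{|\zeta|\le1}|E_k(\lambda,z+\zeta)|.
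$$
For $|\zeta|\le1$ we have $m(\lambda,z+\zeta)\le m(\lambda,z)+|\lambda|$. Since $|\langle\alpha,\zeta\rangle|\le\sqrt2$, we also have
$$
1+|\langle\alpha,z\rangle|\le3+|\langle\alpha,z+\zeta\rangle|\le(3+\delta^{-1})\bigl(1+\delta|\langle\alpha,z+\zeta\rangle|\bigr).
$$
Theorem 1 at the points $z+\zeta$ now gives the stated bound.

Langen's estimates are special cases:

- If $\lambda\in\mathfrak a+i\mathfrak a_{\rm reg}$, then $\operatorname{Im}\langle\alpha,\lambda\rangle\ne0$ for every root, so $\delta(\lambda)>0$. This gives (L2).
- For real $\lambda$ and $x$ we have $m(i\lambda,x)=0$. So (L1) follows from (L2) with $p=1$.
- If $\lambda\in\mathfrak a_+$ and $x\in\overline{\mathfrak a_+}$, then $\delta(\lambda)>0$ and $m(\lambda,x)=\langle\lambda,x\rangle$. This gives (L3). ∎

**Remark.** Langen's application [La, Theorem 7.2] follows as in his paper. Suppose that $R$ spans $\mathfrak a$, $k>1/2$ and $\lambda\in\mathfrak a_{\rm reg}$. Keeping only the simple roots in the product shows that $P\in L^2(\mathfrak a)$. Now $E_k(-i\lambda,\cdot)$ is the Fourier transform of the probability measure representing Dunkl's intertwining operator at $\lambda$ [Rö]. By (L1) and Plancherel's theorem, this measure has an $L^2$ density. Absolute continuity for all $k>0$ has since been obtained by probabilistic methods in [JJLW].

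## 4. A by-product: the weight is optimal

Nothing above depends on this section. Langen notes that special cases suggest his bounds are optimal. For $k\ge0$, running Step 3 on $[1,\infty)$ confirms this for (L1) in the following sense.

**Proposition 3.** *Let $k\ge0$ and $\lambda\in\mathfrak a_{\rm reg}$. There is $c=c_{R,k,\lambda}>0$ such that*
$$
N(x):=\sum_{w\in W}|E_k(i\lambda,wx)|^2\ge c\,P(x)^2\qquad(x\in\mathfrak a).
$$

*Proof.* Put $\gamma=\sum_\alpha k_\alpha$ and $\omega(x)=\prod_\alpha|\langle\alpha,x\rangle|^{2k_\alpha}$. By [RdJ, Theorem 1], there is a nonzero vector $v\in\mathbb C^W$, independent of $x,\lambda\in\mathfrak a_+$, such that
$$
\lim_{T\to\infty}T^\gamma e^{-iT\langle w\lambda,x\rangle}E_k(iw\lambda,Tx)=\frac{v_w}{\sqrt{\omega(x)\omega(\lambda)}}\qquad(w\in W).\tag{5}
$$

By $W$-invariance and continuity we may assume $x,\lambda\in\mathfrak a_+$. Apply Section 2 to the pair $(i\lambda,x)$. Then $q=0$, $\|u(t)\|^2=N(tx)$, and every $g_\alpha$ is positive.

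Put $t_\alpha=\max(1,2K/g_\alpha)$ and take $T\ge\max_\alpha t_\alpha$. In (4), discard the term of $\alpha$ for $t<t_\alpha$, and integrate over $[1,T]$. The lemma gives
$$
N(Tx)\le e^{10K}N(x)\prod_\alpha(t_\alpha/T)^{2k_\alpha}.
$$
Multiply by $T^{2\gamma}\omega(x)$ and let $T\to\infty$. By (5),
$$
\frac{\|v\|^2}{\omega(\lambda)}\le e^{10K}N(x)\prod_\alpha\max\Bigl(\langle\alpha,x\rangle,\frac{2K}{\delta(\lambda)}\Bigr)^{2k_\alpha}.
$$
The last product is at most $(1+2K/\delta(\lambda))^{2\gamma}P(x)^{-2}$. ∎

## 5. Comparison with earlier proofs, and credit

Langen's proof of (L1) divides the chamber into sectors and inducts over their faces, following Clerc. Each step uses a system attached to a parabolic subgroup, a Levinson-type transformation, and two bootstrap iterations. Derivatives need a second induction with inhomogeneous systems. Complex $\lambda$ needs a different transformation, and (L3) needs the Phragmén–Lindelöf theorem. The proof in [CLWW] keeps the induction over sectors, and combines it with an evolution estimate proved by changes of variables between successive transition points.

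Four observations make these steps unnecessary here.

1. On a ray through the origin, every coefficient $\langle\alpha,z\rangle/\langle\alpha,tz\rangle$ equals $1/t$, however close $z$ is to a wall. So one system covers all $z$.
2. Each root's term in (4) has a sign, so it can be discarded until it begins to oscillate. The roots are thus treated independently, with no ordering, sectors or induction.
3. The quotients $[X]$ are bounded in advance. Working with $\log\|u\|^2$ therefore needs no bootstrap or Gronwall argument.
4. For complex arguments, the only new error is absorbed by the damping term $-q$. Cauchy's inequality then gives all derivatives at once.

Several ingredients have precedents. Differentiating $\|u\|^2$ along a ray and using the sign of the reflection terms is de Jeu's method [dJ, §3]; discarding those terms for all $t$ gives his bound. Their oscillation was exploited in [RdJ] and [La]. Root-dependent transition times appear in [CLWW, §3], there for the spectral frequencies. The equation $BD+D^*B=S_\alpha$ is a Lyapunov equation, used here as in the classical method of averaging. The new step is to apply this averaging root by root to the logarithm of de Jeu's energy.
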